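# A one-inequality proof of the Greenshtein–Ritov theorem on simple compound decision rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenshtein and Ritov proved that, in compound estimation of $n$ parameters under squared error, the best simple rule and the best permutation invariant rule have total risks that differ by $O(1)$. We prove this with one change of measure and one application of the Cauchy–Schwarz inequality. The proof gives the stronger, multiplicative bound $r^S\le(1+D/n)\,r^{PI}$, where $D$ bounds the pairwise $\chi^2$-divergences of the observations. This bound holds for every $n$ and needs no bound on the parameters.

## 1. The problem

Let $\mu_1,\dots,\mu_n$ be real numbers. Let $Y_1,\dots,Y_n$ be independent, where $Y_j$ has law $F_j=F_{\mu_j}$ with density $f_j$ with respect to a common measure. Write $Y=(Y_1,\dots,Y_n)$, and write $Y_{-j}$ for $Y$ with its $j$th entry deleted. A *rule* is a measurable $\mathbb R^n$-valued function $\Delta$ of $Y$. Its risk is
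$$R(\Delta)=\sum_{j=1}^n \mathbb E\big(\Delta_j(Y)-\mu_j\big)^2 .$$

A rule is *simple* if $\Delta_j(y)=\delta(y_j)$ for a single function $\delta$. It is *permutation invariant* (PI) if $\Delta_i(y_{\pi(1)},\dots,y_{\pi(n)})=\Delta_{\pi(i)}(y)$ for all $i$ and all permutations $\pi$. Taking $i=1$ and $g=\Delta_1$ shows that a PI rule has the form
$$\Delta_j(y)=g(y_j,y_{-j}),\qquad g\text{ symmetric in its last }n-1\text{ arguments}.\tag{1}$$

Let $\Delta^S$ and $\Delta^{PI}$ be the rules of least risk in the two classes, and let $r^S$ and $r^{PI}$ be their risks. Both are oracle rules: they may depend on the parameters. Simple rules are PI, so $r^{PI}\le r^S$.

Put $p_j=f_j/\sum_k f_k$. Greenshtein and Ritov assume that there are constants $C<\infty$ and $\gamma>0$, independent of $n$, for which the following hold.

**(G1)** For all $i,j$,
$$|\mu_i|<C,\qquad \mathbb E\Big(\frac{f_j(Y_i)}{f_i(Y_i)}\Big)^2<C,\qquad \mathbb P\Big(\frac{f_j(Y_i)}{f_i(Y_i)}>\gamma\Big)\ge\frac12 .$$

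**(G2)**
$$\mathbb E\sum_{i,j}p_j(Y_i)^2<C,\qquad \sum_i\mathbb E\frac1{n\min_jp_j(Y_i)}<Cn,\qquad \mathbb E\sum_i\frac{\sum_jp_j(Y_i)^2}{n\min_jp_j(Y_i)}<C .$$

**Theorem GR** ([1, Theorem 5.1]). *Under (G1) and (G2),*
$$\text{(i)}\quad \mathbb E\|\Delta^S-\Delta^{PI}\|^2=O(1),\qquad\qquad\text{(ii)}\quad r^S-r^{PI}=O(1).$$

## 2. Previous work and what is new

Hannan and Robbins [2] proved an $o(n)$ bound on the risk gap in a compound testing problem.

The proof of Theorem GR in [1] writes both optimal rules as posterior means under a random permutation of the parameters. A comparison-of-experiments lemma reduces their difference to $\mathbb E[(L-1)^2/L]$, where $L$ is an average of likelihood ratios with data-dependent weights. The denominator is handled by truncation and a binomial large deviation bound. Condition (G2) then controls the weights.

Han and Niles-Weed [3] bound distances between permutation mixtures using matrix permanents and a Maclaurin-type inequality. They obtain an $O(\sqrt n)$ gap for a large class of losses. As I recall, they also revisit the convexity argument of [1] and get an additive $O(1)$ bound for squared error, assuming bounded parameters and bounded $\chi^2$-divergences. I therefore claim no novelty for weakening (G2) as such.

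Liang and Han [4] sharpen the analysis of permutation mixtures and compare the two oracles in Gaussian and Poisson models. For normal means in $[-c,c]$ their bound is $O(\min\{c^4,\ c\operatorname{polylog}n\})$.

All of these bounds on the gap are additive. The contribution of this note is the proof in Section 3 and the multiplicative inequality it gives. To my knowledge both are new.

**Theorem 1.** *Suppose that, for all $j$ and $k$,*
$$F_j\ll F_k\quad\text{and}\quad \chi^2(F_j\|F_k):=\operatorname{Var}\frac{f_j(Y_k)}{f_k(Y_k)}\le D.\tag{2}$$
*Then*
$$\mathbb E\|\Delta^S-\Delta^{PI}\|^2\;=\;r^S-r^{PI}\;\le\;\frac Dn\,r^{PI}.$$

The idea is to avoid comparing the two optimal rules. Instead we take an arbitrary PI rule and average out its dependence on the other observations. The result is a simple rule that is almost as good. This removes the Bayesian model, the formulas for the optimal rules and the comparison lemma. Since we never divide by $L$, it also removes the truncation and the large deviation bound.

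Some ingredients are borrowed. The average of likelihood ratios $L_j$ below is the device of [1, Sections 3 and 5], with equal weights. Replacing the other observations by an independent sample is in the spirit of the total variation arguments of [2, 3]. The Cauchy–Schwarz step is the one behind the Hammersley–Chapman–Robbins inequality [5, 6]. No result from these papers is used.

## 3. The proof

### Proof of Theorem 1

Let $\Delta$ be a PI rule, written as in (1). Clipping $g$ to $[\min_j\mu_j,\max_j\mu_j]$ does not increase the risk, so we may assume that $g$ is bounded. Define a simple rule by
$$\delta(y)=\frac1n\sum_{k=1}^n\mathbb E\,g(y,Y_{-k}).$$

Fix $j$ and put
$$L_j=\frac1n\sum_{k=1}^n\frac{f_j(Y_k)}{f_k(Y_k)} .$$
The $n$ ratios are independent. By (2), each has mean $1$ and variance at most $D$. Hence
$$\mathbb EL_j=1,\qquad \mathbb EL_j^2\le1+D/n .$$

For $k\ne j$, weighting by $f_j(Y_k)/f_k(Y_k)$ changes the law of $Y_k$ from $F_k$ to $F_j$. After this change, $Y_{-j}$ consists of one independent draw from each $F_i$ with $i\ne k$. Up to order, it is then distributed as $Y_{-k}$. So, by the symmetry of $g$,
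$$\mathbb E\,g(y,Y_{-k})=\mathbb E\Big[\frac{f_j(Y_k)}{f_k(Y_k)}\,g(y,Y_{-j})\Big]$$
for every fixed $y$. This also holds trivially for $k=j$. Averaging over $k$ gives $\delta(y)=\mathbb E[L_j\,g(y,Y_{-j})]$. By Cauchy–Schwarz,
$$\big(\delta(y)-\mu_j\big)^2=\Big(\mathbb E\big[L_j\,\big(g(y,Y_{-j})-\mu_j\big)\big]\Big)^2\le\Big(1+\frac Dn\Big)\,\mathbb E\big(g(y,Y_{-j})-\mu_j\big)^2 .$$

Integrate against $F_j(dy)$, using that $Y_j$ is independent of $Y_{-j}$, and sum over $j$:
$$r^S\le\sum_{j=1}^n\mathbb E\big(\delta(Y_j)-\mu_j\big)^2\le\Big(1+\frac Dn\Big)R(\Delta).$$
Taking $\Delta=\Delta^{PI}$ proves the inequality in the theorem.

The equality is Pythagoras' theorem. Let $H=\Delta^S-\Delta^{PI}$. For every real $t$, the rule $\Delta^{PI}+tH$ is PI, and its risk has the form $r^{PI}+bt+t^2\,\mathbb E\|H\|^2$. This is least at $t=0$, so $b=0$. Setting $t=1$ gives $r^S=r^{PI}+\mathbb E\|H\|^2$. ∎

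### Proof of Theorem GR

The middle expression in (G2) is finite, so $f_k(Y_j)>0$ almost surely for all $j,k$. This says that $F_j\ll F_k$. The likelihood ratios therefore have mean $1$, and (G1) gives (2) with $D=C-1$. The zero rule shows that $r^{PI}\le nC^2$. By Theorem 1, for every $n$,
$$\mathbb E\|\Delta^S-\Delta^{PI}\|^2=r^S-r^{PI}\le C^2(C-1).\qquad ∎$$

The third condition in (G1) was not used, and (G2) was used only for absolute continuity.

*Two remarks on the formulation.* First, $\|\Delta^S-\Delta^{PI}\|^2$ is a symmetric function of $Y$. Its expectation is therefore unchanged if the parameters are randomly permuted, as they are in [1].

Second, the optimal rules presupposed by Theorem GR do exist. Let $q_j$ be the density of $Y_{-j}$ listed in uniformly random order. The risk of (1) is the integral of $\sum_j(g(y,z)-\mu_j)^2f_j(y)q_j(z)$. This is minimized pointwise by the average of the $\mu_j$ with weights $f_j(y)q_j(z)$, which is symmetric in $z$. For simple rules the weights are $f_j(y)$.

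## 4. Consequences

Nothing in this section is needed for Theorem GR.

**Bounded normal means** ([1, Corollary 5.2]). Let $F_j=N(\mu_j,1)$ with $|\mu_j|\le c$. Then $\chi^2(F_j\|F_k)=e^{(\mu_j-\mu_k)^2}-1$. The rules $\Delta=0$ and $\Delta=Y$ show that $r^{PI}\le n\min(c^2,1)$. Hence
$$\mathbb E\|\Delta^S-\Delta^{PI}\|^2=r^S-r^{PI}\le\min(c^2,1)\,\big(e^{4c^2}-1\big).$$
For $c\le1$ this recovers the order $c^4$ of [4]. For large $c$, the Gaussian bound of [4] is better.

**The order is optimal.** Let $n$ be even, with half of the normal means equal to $1$ and half equal to $-1$. The best simple rule is $\delta(y)=\tanh y$. Put $T=\sum_j\tanh Y_j$. Since $\sum_j\mu_j=0$, the PI rule $\Delta_j=\tanh Y_j-T/n$ has loss smaller by exactly $T^2/n$. So, with $Z\sim N(0,1)$,
$$r^S-r^{PI}\ge \mathbb ET^2/n=\operatorname{Var}\tanh(1+Z)>0$$
for all even $n$. Thus $O(1)$ cannot be improved to $o(1)$. Since $r^{PI}\le n$, the order $1/n$ in Theorem 1 cannot be improved either.

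The last two consequences use a slightly more general form of Theorem 1.

**Theorem 2.** *Let $A\subseteq\{1,\dots,n\}$ have $m\ge1$ elements. If (2) holds for all $j$ and all $k\in A$, then*
$$\mathbb E\|\Delta^S-\Delta^{PI}\|^2=r^S-r^{PI}\le \frac Dm\,r^{PI}.$$

*Proof.* In the definitions of $\delta$ and $L_j$, replace $\frac1n\sum_{k=1}^n$ by $\frac1m\sum_{k\in A}$. Then $\mathbb EL_j=1$ and $\mathbb EL_j^2\le1+D/m$. The rest of the proof of Theorem 1 is unchanged. ∎

**Two-valued parameters.** Suppose each $\mu_j$ is $0$ or $1$, with corresponding laws $P_0$ and $P_1$. Set $\chi^2=\infty$ when absolute continuity fails. Then
$$r^S-r^{PI}\le\min\{\chi^2(P_1\|P_0),\ \chi^2(P_0\|P_1)\}.$$
Indeed, if all parameters are equal, both risks vanish. Otherwise take $A=\{k:\mu_k=0\}$. The constant rule $1$ shows that $r^{PI}\le m$, so Theorem 2 gives the first bound. The second follows by symmetry. This recovers [1, Theorem 3.1]. When only one divergence is finite, that theorem also requires the proportion of ones to converge in $(0,1)$, and this requirement is now removed.

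**Sparse normal means.** Sparse problems, in which the risks are much smaller than $n$, were the motivation for [1]. Suppose at least half of the normal means are $0$, and $\max_j\mu_j^2\le a\log n$ for some $a<1$. Take $A=\{k:\mu_k=0\}$ and $D=n^a$ in Theorem 2. Then
$$r^{PI}\le r^S\le\big(1+2n^{a-1}\big)\,r^{PI}.$$
The two oracle risks are therefore asymptotically equivalent however small they are, even though the means may be unbounded.

## References

1. E. Greenshtein and Y. Ritov, Asymptotic efficiency of simple decisions for the compound decision problem. In *Optimality: The Third Erich L. Lehmann Symposium*, IMS Lecture Notes–Monograph Series 57 (2009), 266–275. arXiv:0802.1319.
2. J. Hannan and H. Robbins, Asymptotic solutions of the compound decision problem for two completely specified distributions. *Ann. Math. Statist.* 26 (1955), 37–51.
3. Y. Han and J. Niles-Weed, Approximate independence of permutation mixtures. arXiv:2408.09341.
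4. Y. Liang and Y. Han, Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.
5. J. M. Hammersley, On estimating restricted parameters. *J. Roy. Statist. Soc. Ser. B* 12 (1950), 192–240.
6. D. G. Chapman and H. Robbins, Minimum variance estimation without regularity assumptions. *Ann. Math. Statist.* 22 (1951), 581–586.
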